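\documentclass[reprint,amsmath,amssymb,prd,nofootinbib]{revtex4-1}
\begin{document}

\title{Bounds on the Valence Distribution of the Charged Pion\\ from the $B$-Meson Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Mellin moments of the pion valence distribution without a parameterisation and without Drell-Yan data.
A current that turns a $u$ quark of the pion into a $b$ quark probes this distribution, yet it can produce only the $B$ meson and states above the $B^*\pi$ threshold.
This restricts the moments more strongly than positivity on $0\le x\le1$ does.
We work at leading twist and give the coefficient functions in closed form at $O(\alpha_s)$ and $O(\alpha_s^2\beta_0)$.
The two-sided bounds assume that the exotic isospin channel does not exceed the non-exotic one.
For identical lattice input, the allowed intervals for $\langle x^3\rangle$, $\langle x^4\rangle$ and $\langle x^5\rangle$ shrink by factors of 2.4 to 4.5, or 1.5 to 2.5 after allowing for estimated theory errors.
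At the physical pion mass and $\mu=2$~GeV we find $\langle x^3\rangle=0.057(5)$ and $\langle x^5\rangle=0.024(4)$.
The sea and gluon distributions are not improved.
\end{abstract}
\maketitle

\section*{Introduction}

The shape of the pion valence distribution at large $x$ is still disputed.
Perturbative counting rules~\cite{FJ} and Dyson-Schwinger (DSE) calculations~\cite{Ding} lead to a fall-off close to $(1-x)^2$, whereas fixed-order fits prefer $(1-x)^1$.

On the experimental side, the \texttt{xFitter} analysis~\cite{xF} extracted the parton distribution functions (PDFs) at next-to-leading order (NLO) from Drell-Yan and prompt photon data.
It left the large-$x$ behaviour open, because its scale dependence grows there and its functional form is restrictive.
Threshold resummation softens the fitted distribution~\cite{ASV}, by an amount that depends on the method~\cite{JAM}.
Later fits explored many functional forms~\cite{Fanto} and extended the leading-neutron data~\cite{Yang}, but at large $x$ they rest on the same pion-tungsten measurements.

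Lattice QCD provides independent information on moments.
At the physical pion mass, local operators give $\langle x^2\rangle$ to 3\% but $\langle x^3\rangle$ only to 30\%~\cite{ETMC}, and non-local operators give $\langle x^4\rangle$~\cite{BNL}.
The gradient flow reaches $\langle x^5\rangle$ to 25\%, at $m_\pi=411$~MeV~\cite{Flow}.
To our knowledge, the only parameterisation-free inequalities used so far to connect known and unknown moments are those of the Hausdorff moment problem, which express positivity on $0\le x\le1$~\cite{Sieve,Karur}.

Here we obtain stronger inequalities from the spectrum of $b$-flavoured hadrons.
In effect, the end point $x=1$ is replaced by $0.70$, apart from one isolated state of measured weight.
Two earlier ideas are used.
A heavy-light current as a probe of PDF moments is the basis of the heavy-quark operator product expansion~\cite{HOPE}.
Isolating the lowest state in an inclusive sum rule, and bounding the remainder with the next threshold, goes back to Voloshin~\cite{Vol} and to Boyd and Rothstein~\cite{BR}, who bounded form factors with a $B$ meson as the target.
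We take the pion as the target and treat its PDF as the unknown.

Section~\ref{sec:data} lists the input.
Section~\ref{sec:mom} relates the valence moments to the $b$-hadron spectrum, and Section~\ref{sec:coef} computes the coefficients in that relation.
The bounds are proved and their uncertainties estimated in Section~\ref{sec:bounds}.
Section~\ref{sec:res} gives the results and compares them with other determinations.

\section{Experimental and lattice input}\label{sec:data}

We use isospin-symmetric QCD with $m_\pi=0.138$, $m_B=5.280$ and $m_{B^*}=5.325$~GeV.
The $b$-quark mass is the kinetic mass at cutoff $\mu_k=1$~GeV, $m=4.573(12)$~GeV~\cite{mb}.
The coupling is $\alpha_s(m)=0.218$, $\alpha_s(2\text{ GeV})=0.30$, with four light flavours.

For the $B\to\pi$ form factor, the measured product $|V_{ub}|f_+(0)=9.24(18)(21)\times10^{-4}$~\cite{Belle} and $|V_{ub}|=3.72(16)\times10^{-3}$~\cite{FNAL} give $f_+(0)=0.248(13)$.
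We enlarge the error and use $f\equiv f_+(0)=0.25(2)$.

The lattice input, at the physical pion mass and $\mu=2$~GeV, is
\begin{gather}
\langle x\rangle=0.2194(22),\qquad \langle x^2\rangle=0.1021(34),\nonumber\\
\langle x^4\rangle/\langle x^2\rangle=0.351(34).\label{eq:input}
\end{gather}
The first two values come from one lattice spacing~\cite{ETMC}, and their errors do not include cutoff effects.
The ratio is that of Ref.~\cite{BNL}, as tabulated in Ref.~\cite{Flow}.
The moments $\langle x^2\rangle$ and $\langle x^4\rangle$ are purely valence.
The value of $\langle x\rangle$ is the connected contribution, which equals the valence moment only if the connected sea is negligible.

\section{PDF moments and spectral decomposition}\label{sec:mom}

For the $\pi^+$ we define the $\overline{\rm MS}$ moments
\begin{equation}
V_N(\mu)=\int_0^1\!dx\,x^{N-1}(u-\bar u)\equiv\langle x^{N-1}\rangle .
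\end{equation}
Thus $V_1=1$, and the valence momentum fraction of Ref.~\cite{xF} is $\langle xv\rangle=2V_2$.

Let $n$ be a light-like vector and $J=n_\mu\bar b\gamma^\mu u$.
The current supplies the momentum $q=\nu n/(2n\cdot p)$, so that $q^2=n\cdot q=0$ and $\nu=2p\cdot q$.
Define the positive measure
\begin{equation}
d\sigma_s=d\nu\sum_X(2\pi)^3\delta^4(p+q-p_X)
\frac{|\langle X|J|\pi^+(p)\rangle|^2}{(2n\cdot p)^2},
\end{equation}
and define $\sigma_u$ in the same way with $J^\dagger$.
We regard both as measures in
\begin{equation}
y=\frac{m^2}{\nu}=\frac{m^2}{M_X^2-m_\pi^2}.
\end{equation}

Below the $B^*\pi$ threshold the only hadronic states are $B$, $B^*$ and $B\pi$.
The first contributes to $\sigma_s$ with weight $f^2$, because $\langle B|J|\pi\rangle=2f\,n\cdot p$.
For the other two, parity makes the matrix element proportional to $\epsilon^{\alpha\beta\gamma\delta}n_\alpha p_\beta q_\gamma e_\delta$, where $e$ is the $B^*$ polarisation or the momentum of the final pion.
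This vanishes because $q\propto n$.
The states in $\sigma_u$ have isospin $3/2$, so there is no pole in that channel.
Therefore
\begin{equation}\label{eq:supp}
\sigma_s=f^2\delta_{y_0}+\sigma_c,\qquad
\operatorname{supp}\sigma_c,\ \operatorname{supp}\sigma_u\subset[0,y_1],
\end{equation}
with $\sigma_c\ge0$ and
\begin{align}
y_0&=m^2/(m_B^2-m_\pi^2)=0.7506,\nonumber\\
y_1&=m^2/[(m_{B^*}+m_\pi)^2-m_\pi^2]=0.7012 .
\end{align}

Now let $M^{s,u}_N=\int y^{N-1}d\sigma_{s,u}$.
For $N\ge2$, the combinations $M^s_N+(-1)^NM^u_N$ are, up to powers of $m$, the Taylor coefficients at $\nu=0$ of the forward amplitude
\[
\int\frac{d\sigma_s(\nu')}{\nu'-\nu}+\int\frac{d\sigma_u(\nu')}{\nu'+\nu}.
\]
At that point the $b$ quark is off shell by $m^2$, so the amplitude has a short-distance expansion~\cite{HOPE}.
The two measures are the $q^2\to0$ limits of the structure function $F_2$ for charged-current heavy-quark production, and we apply the standard factorization~\cite{Collins} to each.
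The gluon cancels in the difference, which gives
\begin{equation}\label{eq:fact}
W_N\equiv M_N^s-M_N^u=C_N\,V_N(m)\,(1+\delta_N).
\end{equation}
Here $C_N$ is perturbative and $\delta_N$ collects the power corrections.
The latter start at order $\Lambda/m$, through chiral-odd twist-three operators.
The Adler sum rule~\cite{Adler} gives $W_1=1$ exactly.

\section{Coefficient function calculation}\label{sec:coef}

We set $a=\alpha_s(m)/2\pi$ and $b=\beta_0\alpha_s(m)/4\pi$, with $\beta_0=25/3$.
Until Eq.~\eqref{eq:kin}, $m$ denotes the pole mass.
A bar denotes one minus a variable.

On light-front states, $J$ acts as a charge.
It turns $u$ into $b$ without changing the helicity or the longitudinal and transverse momenta.
The amplitude for $u\to b+g$ is therefore the difference of the light-front wave functions~\cite{LB} for $u\to ug$ and $b\to bg$.
Let the final quark have momentum fraction $z$ and transverse momentum $k$, and give the gluon a mass $\lambda$.
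With $D=k^2+z\lambda^2$ and $D_b=D+\bar z^2m^2$, the emission probability is
\begin{multline}\label{eq:dP}
dP=C_Fa\,dz\,dk^2\Big\{\frac{\bar z^3m^2}{D_b^2}\\
+\frac{(1+z^2)k^2+2z^2\lambda^2}{\bar z}\Big(\frac1D-\frac1{D_b}\Big)^2\Big\}.
\end{multline}
The first term is the helicity flip of the $b$ quark.
The $k^2$ and $\lambda^2$ terms come from transverse and longitudinal gluons.
The final state has $M_X^2=m^2+D_b/(z\bar z)$ and $y=m^2/M_X^2$.
The Adler sum rule fixes the virtual correction, so the one-gluon term is $C_Fa\,F_N(\lambda^2)=\int dP\,(y^{N-1}-1)$.

Write $C_N=1+C_Fa\,(c_N+b\,d_N)$.
The two coefficients are the first Taylor coefficients, $B_N(\omega)=c_N+d_N\omega+\dots$, of the large-$\beta_0$ Borel transform~\cite{BBB},
\begin{multline}\label{eq:borel}
B_N=-\frac{\sin\pi\omega}{\pi}\int_0^\infty\frac{d\lambda^2}{\lambda^2}
\Big(\frac{\lambda^2}{e^{5/3}m^2}\Big)^{-\omega}F_N(\lambda^2)\\
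+\frac1\omega\sum_{j\ge0}\frac{\omega^j}{j!}\int_0^1\!dy\,(y^{N-1}-1)\,g_j(y).
\end{multline}
The first line is continued from $\omega<0$.
The second is the $\overline{\rm MS}$ subtraction, in which $C_Fa\sum_jg_jb^j$ is the large-$\beta_0$ non-singlet splitting function~\cite{Gracey}.
With $p(y)=(1+y^2)/\bar y$ and $L=\ln y$,
\begin{gather}
g_0=p,\qquad g_1=p\,(L+\tfrac53)+2\bar y,\nonumber\\
g_2=p\,(\tfrac12L^2+\tfrac53L-\tfrac13)+\bar y\,(2L+\tfrac{13}3).
\end{gather}

In terms of $D$, the numerator in the last line of Eq.~\eqref{eq:dP} is $(1+z^2)D-z\bar z^2\lambda^2$, and $y$ does not depend on $\lambda$.
The integral over $0<\lambda^2<D/z$ is then elementary.
After the substitution $z=y+\bar y\xi$, $D=m^2\bar y^2\xi\bar\xi/y$, the first line of Eq.~\eqref{eq:borel} becomes $\int_0^1dy\,(y^{N-1}-1)B(y,\omega)$, where
\begin{multline}\label{eq:B}
B=e^{5\omega/3}\,\frac{\sin\pi\omega}{\pi\omega}\int_0^1\!d\xi
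\Big(\frac{\bar y^2\xi\bar\xi}{yz}\Big)^{-\omega}\\
\times\frac{\bar\xi}{\xi}\Big[p-\bar y\xi+\frac{\omega}{1-\omega}\frac{y\bar y\bar\xi^2}{z}\Big].
\end{multline}
Put $X=\ln(y/\bar y)$ and $\kappa=1+L/\bar y$.
Then
\[
B=e^{\omega(5/3+2X)}\frac{\sin\pi\omega}{\pi\omega}
\Big[pI_0-\bar yI_1+\frac{\omega\,\bar y}{1-\omega}I_2\Big],
\]
and to the orders needed the three integrals are
\begin{align*}
I_0&=-\tfrac1\omega-1+\omega\big[\zeta_2-2+\mathrm{Li}_2(\bar y)+\tfrac12L^2+\kappa\big],\\
I_1&=\tfrac12+\omega\big[\tfrac34-\kappa/(2\bar y)\big],\\
I_2&=-\tfrac1\omega-\tfrac32+\kappa/\bar y^2+1/(2\bar y).
\end{align*}
The pole at $\omega=0$ cancels against $g_0/\omega$.
Hence $c_N$ and $d_N$ are the integrals of $y^{N-1}-1$ times
\begin{align}
c(y)={}&p\,[\ln(\bar y^2/y)-1]+\tfrac12\bar y,\\
d(y)={}&p\,\big[2\zeta_2-\tfrac{47}9-\tfrac{16}3X-2X^2+\mathrm{Li}_2(\bar y)\nonumber\\
&\quad+\tfrac34L^2+\tfrac56L+\kappa\big]\nonumber\\
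&+\bar y\,\big[L-3X-\tfrac{43}{12}\big]+\kappa/\bar y+\tfrac12(1+\kappa).
\end{align}
Since $(y^{N-1}-1)/\bar y$ is a polynomial, these integrals are finite sums.
For example, with $S_j=\sum_{i=1}^j1/i$,
\[
c_N=S_{N-1}^2+S_{N+1}^2+2S_{N-1}+\frac3{2N}+\frac1{2N+2}-4 .
\]

Three checks are available.
First, $c(y)$ is the $q^2\to0$ limit of the known NLO coefficient of $F_2$~\cite{GKR}.
Second, at large $N$, with $\mathcal L=\ln(Ne^{\gamma_E})$,
\begin{equation}\label{eq:largeN}
\frac{\partial c_N}{\partial\ln N}\to4\mathcal L+2,\quad
\frac{\partial d_N}{\partial\ln N}\to4\mathcal L^2+\frac{32}3\mathcal L+\frac{94}9 .
\end{equation}
This reproduces the one-loop and the two-loop $\beta_0$ terms of the heavy-quark jet function~\cite{JSS}.
Third, the region $y\to1$ of Eq.~\eqref{eq:B} gives the pole $4(N-1)e^{5/6}/(1-2\omega)$.
This is $2(N-1)$ times the renormalon of the pole mass~\cite{BBB}, as it must be since $W_N\propto m^{2N-2}$.

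We remove that renormalon by passing to the kinetic mass.
With $\rho=\mu_k/m$, the relation is $m_{\rm pole}/m=1+C_Fa(e_1+be_2)$~\cite{CMU}, where
\begin{align*}
e_1&=\tfrac83\rho+\rho^2=0.631,\\
e_2&=\tfrac{16}3\rho\,(\tfrac83-\ln2\rho)+2\rho^2(\tfrac{13}6-\ln2\rho)=4.361 .
\end{align*}
The coefficient in Eq.~\eqref{eq:fact} is then
\begin{equation}\label{eq:kin}
C_N=1+C_Fa\big[c_N+bd_N-2(N-1)(e_1+be_2)\big].
\end{equation}
Finally, NLO non-singlet evolution~\cite{CFP} gives $V_N(m)=E_NV_N(2\text{ GeV})$.
From now on $V_N$ refers to 2~GeV, so that $W_N=K_NV_N(1+\delta_N)$ with $K_N=C_NE_N$.
The values are listed in Table~\ref{tbl:coef}.

\begin{table}[t]
\caption{\label{tbl:coef}Coefficients and evolution factors. The column $C_N^{\rm NLO}$ omits the terms proportional to $b$.}
\begin{ruledtabular}
\begin{tabular}{crrcccc}
$N$&$c_N$&$d_N$&$C_N^{\rm NLO}$&$C_N$&$E_N$&$K_N$\\\hline
2& 3.278&14.97&1.093&1.135&0.863&0.980\\
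3& 6.215&27.81&1.171&1.240&0.798&0.990\\
4& 8.716&39.26&1.228&1.316&0.755&0.994\\
5&10.893&49.65&1.270&1.369&0.723&0.990\\
6&12.825&59.18&1.301&1.406&0.698&0.981\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Bounds and estimation of uncertainties}\label{sec:bounds}

The first bound uses only Eq.~\eqref{eq:supp}.
For every $N\ge3$,
\begin{equation}\label{eq:ceiling}
W_{N+1}\le y_1W_N+(y_0-y_1)f^2y_0^{N-1}+h_NM_3^u ,
\end{equation}
where $h_N$ is the maximum of $y^{N-3}(y_1-y)$ on $[0,y_1]$.
To prove it, write
\[
W_{N+1}-y_1W_N=\int y^{N-1}(y-y_1)\,(d\sigma_s-d\sigma_u).
\]
The $B$ pole gives the second term of Eq.~\eqref{eq:ceiling}.
The contribution of $\sigma_c$ is not positive, and that of $\sigma_u$ is at most $h_NM_3^u$.

For two-sided bounds we add the assumption
\begin{equation}\label{eq:pos}
\sigma_s-\sigma_u\ge0 .
\end{equation}
It is the counterpart of $u-\bar u\ge0$, which any Hausdorff bound on valence moments also needs.
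In terms of the final-state isospin, $\sigma_u=\sigma_{3/2}$ and $\sigma_s=(2\sigma_{1/2}+\sigma_{3/2})/3$.
Equation~\eqref{eq:pos} thus states that $\sigma_{1/2}\ge\sigma_{3/2}$.
It implies that
\begin{equation}\label{eq:rN}
r_N=W_N-f^2y_0^{N-1},\qquad N\ge1,
\end{equation}
are the moments of the positive measure $\sigma_c-\sigma_u$ on $[0,y_1]$, with $r_1=1-f^2$.

We now apply the classical Markov-Krein argument~\cite{KS}.
Let $\varrho$ be a positive measure on $[0,Y]$, not concentrated on the end points, with $\varrho_j=\int t^jd\varrho$.
Define
\begin{gather}
t_*=\frac{Y\varrho_1-\varrho_2}{Y\varrho_0-\varrho_1},\qquad
P=\frac{\varrho_1-t_*\varrho_0}{Y-t_*},\label{eq:MK}\\
G_k=\varrho_1\Big(\frac{\varrho_2}{\varrho_1}\Big)^{k-1},\quad
H_k=(\varrho_0-P)\,t_*^k+PY^k.\nonumber
\end{gather}
Then $G_k\le\varrho_k\le H_k$ for real $k>2$ and for $0<k<1$.
Both inequalities are reversed for $1<k<2$.

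The bound $G_k$ is Jensen's inequality for $t^{k-1}$ with the probability measure $t\,d\varrho/\varrho_1$.
For $H_k$, let $Q(t)$ be the quadratic that touches $t^k$ at $t_*$ and meets it at $Y$.
By the interpolation remainder formula, $t^k-Q(t)$ has the sign of $k(k-1)(k-2)(t-t_*)^2(t-Y)$.
The measure $(\varrho_0-P)\delta_{t_*}+P\delta_Y$ has the moments $\varrho_0,\varrho_1,\varrho_2$, so $\int Q\,d\varrho=H_k$, which proves the claim.
That measure attains $H_k$, and a measure on $\{0,\varrho_2/\varrho_1\}$ attains $G_k$.
The bounds therefore cannot be improved with the stated information.

We consider two input sets.
Set~A is $(V_1,V_2,V_3)$, for which $t=y$, $Y=y_1$ and $k=N-1$.
Set~B is $(V_1,V_3,V_5)$, for which $t=y^2$, $Y=y_1^2$ and $k=(N-1)/2$.
Set~B contains only pure valence moments.
The same formulas with $f=0$ and $y_1=K_N=1$ give the optimal Hausdorff bounds for each set, including the quark-number sum rule.
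These are our baseline.

Input errors are found by varying $f$ and the entries of Eq.~\eqref{eq:input}, treated as independent.
The theory error is the quadratic sum of three shifts:
\begin{enumerate}
\item omitting the $\alpha_s^2\beta_0$ term;
\item setting $\delta_N=\pm0.04(N-1)$;
\item setting $\delta_N=\pm0.008(N-1)^2$.
\end{enumerate}
For the last two we take the sign that weakens the bound.
The weight $y^{N-1}$ probes the Euclidean time $\tau\simeq2(N-1)/m$, and these variations correspond to $\tau\times0.09$~GeV and $(\tau\times0.2\text{ GeV})^2$.
Each reaches 20\% at $N=6$, where $\tau=0.43$~fm, and we stop there.
They are estimates: we have not proved a bound on $\delta_N$.
The errors on $m$ and $\alpha_s$ are much smaller and are omitted.

\section{Results}\label{sec:res}

All numbers below follow from the closed formulas above; no fit was performed.

We begin with Eq.~\eqref{eq:ceiling}, which does not need assumption~\eqref{eq:pos}.
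The sea of Ref.~\cite{xF} has $\int x^2\bar u\,dx=0.0065$ at its starting scale, corresponding to $M_3^u\approx0.006$.
Allowing $M_3^u\le0.010$, we obtain at leading twist
\begin{align}
V_4&\le0.70\,V_3+0.0088,\nonumber\\
V_5&\le0.70\,V_4+0.0026,\label{eq:num}\\
V_6&\le0.71\,V_5+0.0015.\nonumber
\end{align}
The slopes have theory errors of 6--10\%.
The corresponding Hausdorff inequality is $V_{N+1}\le V_N$.

The two-sided bounds are given in Table~\ref{tbl:res}.
The central inputs are $r_1=0.9375$, $r_2=0.1681$, $r_3=0.0659$ and $r_5=0.0156$.
They give $(t_*,P)=(0.106,0.115)$ for set~A and $(0.0424,0.0582)$ for set~B.
Every interval lies inside its Hausdorff counterpart.
For $V_4$, $V_5$ and $V_6$ the widths shrink by factors of 2.4 to 4.5.
If each end is moved outward by its theory error, the factors are 1.5 to 2.5.
A 10\% change in $V_2$, as a connected sea might cause, moves the limits of set~A by at most $0.004$ and leaves set~B unchanged.

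\begin{table}[t]
\caption{\label{tbl:res}Allowed intervals for $V_N=\langle x^{N-1}\rangle$ at 2~GeV. The first error is from the input and the second from theory. The Hausdorff intervals use the same central input, and their input errors are not shown.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Set&Moment&Hausdorff&Lower limit&Upper limit\\\hline
A&$\langle x^3\rangle$&0.048--0.084&0.053(3)(2)&0.067(3)(3)\\
A&$\langle x^4\rangle$&0.022--0.082&0.030(2)(3)&0.048(2)(6)\\
A&$\langle x^5\rangle$&0.010--0.081&0.019(2)(3)&0.035(2)(9)\\\hline
B&$\langle x\rangle$  &0.172--0.294&0.186(14)(10)&0.274(11)(9)\\
B&$\langle x^3\rangle$&0.050--0.060&0.054(4)(2)&0.059(4)(1)\\
B&$\langle x^5\rangle$&0.021--0.032&0.023(3)(1)&0.026(3)(2)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Set~A predicts an interval for $\langle x^4\rangle$ without using it as input.
The value $0.036(4)$ implied by Eq.~\eqref{eq:input} falls inside that interval.
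Set~B gives our most precise results,
\begin{equation}\label{eq:final}
\langle x^3\rangle=0.057(2)(4)(2),\quad
\langle x^5\rangle=0.024(1)(3)(2).
\end{equation}
The errors are the half-width of the interval, the input error and the theory error.
The direct physical-point value is $\langle x^3\rangle=0.079(25)$~\cite{ETMC}.
The gradient-flow ratios at $m_\pi=411$~MeV~\cite{Flow}, multiplied by $0.2194$, give $\langle x^3\rangle=0.060(5)$ and $\langle x^5\rangle=0.035(9)$.
Both calculations are connected contributions.
Equation~\eqref{eq:final} is compatible with them, and for $\langle x^5\rangle$ it has less than half the error.
For the valence momentum fraction the gain is small: $0.37\le\langle xv\rangle\le0.55$, compared with the Hausdorff range $0.34$--$0.59$ and the fitted value $0.50(5)$~\cite{xF}.

The final valence form of Ref.~\cite{xF}, evolved from $Q_0^2=1.9$~GeV$^2$ with $\alpha_s(Q_0)=0.36$, has
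\[
(V_3,V_4,V_5,V_6)=(0.113,\ 0.064,\ 0.041,\ 0.029).
\]
Its $V_6$ lies only 7\% below the limit in Eq.~\eqref{eq:num}, so there is little room for a harder distribution.
The DSE distribution of Ref.~\cite{Ding}, evolved at leading order until $\langle xv\rangle=0.48$, has $(0.096,\ 0.048,\ 0.027,\ 0.0168)$.
Its own $V_3$ and $V_5$ require $V_6\ge0.0176$.
This shortfall is comparable to the theory error, so we do not claim an exclusion.
The two solutions lie near opposite ends of the allowed region.

A statement about $x\to1$ needs further assumptions, and we give it only conditionally.
The support argument holds for a heavy quark of any mass.
It also holds for the left-handed current, which has the same $C_N$ and no twist-three correction.
If $m_H$ is the mass of the lightest heavy meson, then $M^s_{N+1}\le M_N^s\,m^2/(m_H^2-m_\pi^2)$.
Let $N,m\to\infty$ at fixed $\tau=2N/m$.
Assume that valence quarks dominate as $x\to1$.
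Assume also that $C_N$ factorizes into an $N$-independent factor and a function of $\tau$, with power corrections that stay small uniformly in $N$.
The exponent $\beta_N=N\ln(V_N/V_{N+1})-1$, which tends to $\beta$ for a $(1-x)^\beta$ tail, then obeys
\begin{multline}
\beta_N\ge\tau\bar\Lambda-1+C_Fa\Big\{4\mathcal L+2-\tfrac83\tau\mu_k\\
+b\Big[4\mathcal L^2+\tfrac{32}3\mathcal L+\tfrac{94}9
-\tfrac{16}3\tau\mu_k\Big(\tfrac83+\ln\frac{\mu}{2\mu_k}\Big)\Big]\Big\}.
\end{multline}
Here we used Eq.~\eqref{eq:largeN}, now with $\mathcal L=\ln(\mu\tau e^{\gamma_E}/2)$ and with $a$ and $b$ evaluated at $\mu$.
The binding energy is $\bar\Lambda=\lim(m_H-m)\simeq0.69$~GeV in the kinetic scheme~\cite{mb}.
For $\mu=2$~GeV and $\tau=2$~GeV$^{-1}$ the lower limit is $0.5\pm0.4$, with the error from the quadratic power correction.
Positivity alone gives only $\beta_N\ge-1$.

\section{Summary and outlook}

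The masses of the lightest $b$-flavoured states and the form factor $f_+(0)$ constrain the pion valence distribution.
We have derived the resulting inequalities and the coefficient functions needed to apply them.
For the same lattice input they are stronger than the optimal Hausdorff bounds, and they determine $\langle x^3\rangle$ and $\langle x^5\rangle$ at the physical pion mass without a functional form.
Equation~\eqref{eq:ceiling} is linear in the PDF and can be imposed directly in a fit such as that of Ref.~\cite{xF}.

The analysis falls short in three respects.
It does not separate the sea from the gluon.
It does not decide between $(1-x)^1$ and $(1-x)^2$.
Its power corrections are estimated, not calculated.

The complete next-to-next-to-leading order coefficient is known numerically for charm production~\cite{NNLO} and could replace our $\beta_0$ term.
A lattice calculation of the $B^*\to\pi$ axial form factor would allow the left-handed current to be used throughout, which would remove the twist-three uncertainty.

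\end{document}
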